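# Mechanism Design for Referral Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a chain-referral programme, the recruits of one round are the referrers of the next. We study how such a programme should spend its vouchers and rewards when participants have private information about how many people they can recruit. For a single round and a known prior over log-concave referral distributions, Neoh et al. [2026] obtained a $1-1/e$ fraction of the recruitment of an informed oracle. They left the case of several rounds with a learned prior open. Because a loss in one round shrinks every later round, their menus turn out to guarantee no constant fraction in this case, however they are combined. We prove that the loss need not compound. For referral distributions with monotone hazard rate, simple *deductible menus* asymptotically achieve a $1-1/e$ fraction of the value of a fully adaptive oracle over the entire chain. They match that oracle if their budgets are larger by a factor $e/(e-1)$. The result holds under hard budgets, from any number of seeds, and with observable covariates and programme priorities. No prior is needed if there are no covariates or if the seeds are few. No mechanism achieves a better constant.

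## 1 Introduction

Peer referral allows health programmes to reach people whom conventional outreach misses. In respondent-driven sampling, a few seeds receive vouchers for their contacts, those who enrol receive vouchers in turn, and recruitment proceeds in waves [Heckathorn, 1997]. Recent work allocates vouchers across waves using predicted referral capacities [Pan et al., 2026, Kong et al., 2026]. Neoh et al. [2026] proposed to draw on what participants themselves know. Each participant selects from a menu of contracts, and the rewards are designed so that this choice is informative.

**Our Setting: Recruits Who Become Referrers.** The guarantees of Neoh et al. concern one round, with a given pool of referrers and a known prior. They name three further directions: several rounds with a prior updated along the way, the use of observable characteristics alongside private knowledge, and priorities among recruits. We study a model with all three.

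**Why Are Chains Harder?** In a chain, a mechanism determines the rate at which the pool of referrers reproduces. A good one-round approximation can therefore be useless.

**Example 1.1 (A small loss ends the chain).** Suppose that an informed allocation yields $1.05$ recruits per referrer. From a moderate number of seeds, it is likely to continue until its budget is spent. A menu that retains $90\%$ of this recruitment yields $0.945$ recruits per referrer. Its chains die out after about $17$ recruits per seed on average, whatever the budget.

**Example 1.2 (A deductible).** Suppose that a participant who takes an even number of vouchers earns nothing from the first half and two units from each successful referral after that. This amounts to buying vouchers on credit and repaying out of referral earnings. The debt is forgiven when earnings fall short, so participants request at least as many vouchers as they would at the corresponding cash price. Some vouchers are wasted, but no recruits are lost.

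Lost recruits compound across rounds, whereas wasted vouchers only add up. Our central question is whether the whole cost of private information can be made to take the second form, and how large that cost must be.

### 1.1 Our Contributions

We show that the worst-case cost of private information over a whole chain is the same as in one round: a factor $1-1/e$.

- **One-round menus (Section 3).** Let $m$ be the largest referral capacity. Even for log-concave types, adaptive use of completion-bonus menus can achieve only an $O(\log m/m)$ fraction of the oracle's recruitment. Adding voucher-price menus does not restore a constant (Proposition 3.1).

- **Oracle benchmark (Section 4).** We bound the fully adaptive oracle by a relaxation that starts at a random round. This keeps the bound accurate even for one seed (Lemma 4.2).

- **Deductible menus (Section 5).** For types with monotone hazard rate, these menus reproduce the *full* mean recruitment of any informed allocation, to any accuracy, at no more than $e/(e-1)$ times its cost (Theorem 5.5). This class of types strictly contains the log-concave types.

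- **Referral chains (Section 6).** With budget $B$ and $T$ rounds, our mechanism achieves a $1-1/e-O(TB^{-1/8})$ fraction of the oracle's value, uniformly over seeds and priorities (Theorem 6.2). It learns the population itself if there are no covariates or at most $\sqrt B$ seeds. The guarantee extends to an unlimited horizon, except for undiscounted, exactly critical populations (Corollary 6.3). The constant is tight at every horizon, even if unpaid rewards can be reused (Theorem 6.6).

### 1.2 Related Work

**Referral incentives.** Our contracts and our convention for the oracle are those of Neoh et al. [2026]. Two of our proofs build on theirs. Lemma 5.4 adapts their analysis of all-or-nothing payments, and Theorem 6.6 uses a variant of their geometric population. Work on query networks and multi-level marketing also rewards chains of referrals [Kleinberg and Raghavan, 2005, Emek et al., 2011], but does not ration vouchers among privately informed referrers.

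**Multi-round allocation.** Pan et al. [2026] formulate the multi-round problem with observed referral distributions. Their error bound contains a term that grows with the heterogeneity of the population. Kong et al. [2026] let recruits' covariates depend on those of the referrer, and we adopt these dynamics. Their $1-1/e$ guarantee concerns a surrogate objective within a single round. Mannor and Xu [2012] use a continuous relaxation to study growth rates of resource-constrained branching processes, and Weltz et al. [2025] apply reinforcement learning to respondent-driven sampling. None of these works elicits private referral distributions.

**Debt contracts and Lagrangian approximation.** A deductible gives the participant the payoff of a borrower with limited liability. This payoff is familiar from contract theory [Innes, 1990] and from the debt-financed newsvendor [Dada and Hu, 2008, Kouvelis and Zhao, 2012]. Our key inequality places the approximation factor on only one term of a Lagrangian, an idea due to Jain and Vazirani [2001].

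## 2 Preliminaries

Write $x_+=\max\{x,0\}$ and $\alpha=1-1/e$. Vectors are rows, inequalities between them are entrywise, and $|N|$ is the sum of the entries of $N$.

### 2.1 Individuals and Budgets

Each individual has a public *class* $x$ from a finite set, which records their observable characteristics. They also have a private *type* $D\sim\mathfrak D_x$, which is a distribution on $\{0,\dots,m\}$. After receiving $q$ vouchers, they draw a capacity $R\sim D$ and recruit $\min\{R,q\}$ new individuals. Each recruit has class $y$ with probability $K(x,y)$. All draws are independent. For a given type, put
$$p_j=\Pr(R\ge j),\qquad v(q)=\mathbb E\min\{R,q\}=\sum_{j=1}^q p_j .$$

The priors $\mathfrak D_x$ and the matrix $K$ form the *population*. We assume that, for some $\kappa>0$,
$$K(x,y)\ge\kappa\quad\text{and}\quad \mathbb E_{\mathfrak D_x}[p_1]\ge\kappa\qquad\text{for all }x,y. \tag{2.1}$$
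With one class, this says only that recruitment is possible. The designer has $B$ vouchers and $B$ reward units.

**Definition 2.1 (Monotone hazard rate).** A type is *MHR* if $p_{j+1}/p_j$ is nonincreasing in $j$ wherever $p_j>0$.

Every log-concave type is MHR [Neoh et al., 2026, Appendix D]. So are Poisson and geometric capacities capped at $m$. The condition restricts individual types and leaves the priors over them arbitrary.

### 2.2 Contracts and Menus

A *contract* consists of a quantity $q\in\{1,\dots,m\}$ and a payment rule $\tau(z)\ge0$ for $z$ referrals. The rule must be nondecreasing, constant for $z\ge q$, and satisfy $\tau(q)\ge q$. Selecting the contract consumes $q$ vouchers and earmarks $\tau(q)$ reward units.

A *menu* is a set of contracts with bounded payments in which every type has a best response. Individuals maximise their expected payment. Our mechanism breaks ties towards the smallest quantity, while the impossibility results allow any tie-breaking. For a menu and a prior, $u$ denotes the mean quantity selected and $r$ the mean recruitment.

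### 2.3 Recruitment Process

There are $T$ rounds. The *frontier* of round 1 consists of $n\ge1$ seeds with given classes. In each round, a *mechanism* goes through the frontier and either skips an individual or offers them a menu that the remaining budgets can cover. Its decisions may be randomised and may depend on everything observed so far. Referrals occur at the end of the round, and the recruits form the next frontier. Vouchers and earmarks are not returned.

A class-$y$ recruit obtained in round $t$ has a known value $w_t(y)\ge0$. These weights can express discounting, deadlines and priorities. We write $\operatorname{Rec}$ for a mechanism's expected total value.

The *oracle* faces the same process without incentive constraints. It sees the type of each individual it decides not to skip, and then assigns them any positive number of vouchers. Let $\mathrm{OPT}(b)$ be the best expected value of an adaptive oracle that uses at most $b$ vouchers.

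## 3 Limits of One-Round Menus

Neoh et al. [2026] use two families of menus. With quantities capped at $c\le m$, the *completion-bonus* menu with weight $\lambda\in[0,1]$ and the *voucher-price* menu with price $\theta\in[0,1]$ pay, respectively,
$$(1-\lambda)q\mathbf 1\{z\ge q\}+\lambda\min\{z,q\}
\qquad\text{and}\qquad
\min\{z,q\}+\theta(c-q).$$
One might hope to handle chains by retuning these parameters in each round. This fails even when the prior is known.

**Proposition 3.1 (No constant guarantee).** For infinitely many $m$, there are instances with one class, log-concave types, unit weights, a fixed horizon and arbitrarily large $B$ on which every mechanism that uses only completion-bonus menus has
$$\operatorname{Rec}\le O(\log m/m)\,\mathrm{OPT}(B).$$
For mechanisms that use both families, the same holds with $O(\log\log m/\log m)$.

The proof is in Appendix A. In these instances, the chain survives only if one type accepts a rarely used second voucher. Any completion bonus that achieves this leads another type to request far too many.

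## 4 Oracle Benchmark

A *quantity rule* $A$ assigns each type a possibly random quantity in $\{1,\dots,m\}$. Let $u_x(A)$ and $r_x(A)$ be its mean quantity and mean recruitment in class $x$. Allowing for skipping, the outcomes available to the oracle form the convex set
$$P_x=\{f\cdot(u_x(A),r_x(A)) : f\in[0,1],\ A\text{ a quantity rule}\}.$$

**Definition 4.1 (Plans).** A *plan* from round $t_0$ and a real vector $N\ge0$ chooses $(u_t(x),r_t(x))\in P_x$ for each class $x$ and each $t_0\le t\le T$. Its frontiers are
$$N_{t_0}=N,\qquad N_{t+1}=N_t\operatorname{diag}(r_t)K .$$
Its cost is $\sum_t N_t\cdot u_t$ and its value is $\sum_t N_{t+1}\cdot w_t$. Let $F_{t_0}(N;b)$ be the supremum of the values of plans with cost at most $b$, and put $F_{T+1}=0$.

Since $P_x$ is convex and contains the origin, plans can be scaled and added. Skipping in the first round multiplies the later frontiers, the cost and the value by any $f\in[0,1]$. In particular,
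$$F_{t_0}(N;fb)\ge fF_{t_0}(N;b). \tag{4.1}$$
Given plans from $N'$ and $N''$ with $N'+N''\le N$, averaging their choices with their frontiers as weights gives a plan from $N$. Its later frontiers, cost and value are the sums of theirs.

With few seeds, $F_1$ overstates what is achievable, because it ignores early extinction. We therefore delay the relaxation. Draw in advance the forest that would arise if everyone received $m$ vouchers, and let $G_t$ count the classes in its generation $t$. An individual with $q$ vouchers recruits their first $\min\{R,q\}$ children in this forest.

**Lemma 4.2 (Delayed relaxation).** For every bounded stopping time $t_0\le T+1$ of $(G_t)$,
$$\mathrm{OPT}(b)\le V(b):=\mathbb E\Big[\sum_{t<t_0}G_{t+1}\cdot w_t+F_{t_0}(G_{t_0};b)\Big].$$

*Proof.* The oracle's recruits belong to the forest, so the first sum bounds its value before round $t_0$. Condition on the forest and the oracle's actions before that round, including the classes of generation $t_0$. Regard all of this generation as the oracle's frontier, with the members it did not recruit counted as skipped.

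For $t\ge t_0$, let $N_t(x)$ be the expected number of class-$x$ individuals in the frontier. The decision to skip an individual is independent of their type. Given the type, their capacity is independent of their quantity. Hence the expected vouchers and recruits of these individuals form a point of $N_t(x)P_x$. The classes of the recruits are fresh draws from $K$, so these points define a plan. Its cost is at most $b$, and its value is the oracle's expected value from round $t_0$ onwards. ∎

## 5 Deductible Menus

This section concerns a single class, so we omit $x$.

### 5.1 General Types

**Definition 5.1 (Deductible menus).** For $\theta\in[0,1)$, the menu $\mathcal M_\theta$ offers each quantity $q$ with payment
$$\tau^\theta_q(z)=\frac{\big(\min\{\max\{z,1\},q\}-\theta q\big)_+}{1-\theta}.$$
The limiting menu $\mathcal M_1$ pays $1$ for $q=1$, and pays $q\mathbf 1\{z\ge q\}$ for $q\ge2$.

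The first voucher, which is mandatory, is always counted as used. Every contract earmarks exactly $q$, so the two budgets are consumed at the same rate. Let $k_\theta(D)$ be the quantity selected by type $D$, and let $u(\theta)$ and $r(\theta)$ be the resulting means. For real $a\ge0$, put
$$\tilde v(a)=\mathbb E\min\{\max\{R,1\},a\}.$$

**Lemma 5.2 (Choices under a deductible).** For every type and every $\theta<1$, the choice $k=k_\theta(D)$ includes each voucher $j$ with $p_j>\theta$, and
$$v(k)-\tilde v(\theta k)\ \ge\ \max_q\{v(q)-\theta q\}.$$

*Proof.* The expected payment from quantity $q$ is $(\tilde v(q)-\tilde v(\theta q))/(1-\theta)$. For integers $q\ge1$ we have $\tilde v(q)=v(q)+1-p_1$, so $k$ maximises $v(q)-\tilde v(\theta q)$. Since $\tilde v$ is $1$-Lipschitz, voucher $j\ge2$ raises this objective by at least $p_j-\theta$. The tails are nonincreasing, so the first claim follows. The second follows from $\tilde v(\theta q)\le\theta q$. ∎

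The right-hand side is the surplus of an oracle that pays $\theta$ per voucher. The term $\tilde v(\theta k)$ is the part of the debt $\theta k$ that the individual expects to repay.

### 5.2 Types with Monotone Hazard Rate

At low prices, an MHR type repays at least an $\alpha$ fraction of its debt. At high prices, integrality obstructs this argument, and we use $\mathcal M_1$ instead. Both lemmas are proved in Appendix B.

**Lemma 5.3 (Low prices).** If $D$ is MHR, $\theta\le1/2$ and $k=k_\theta(D)$, then $\tilde v(\theta k)\ge\alpha\theta k$.

**Lemma 5.4 (High prices).** For each $\theta\in[1/2,1)$ there is $\Lambda\ge1$ such that every MHR type, with $k=k_1(D)$, satisfies
$$v(k)-\alpha\theta k\ \ge\ \Lambda\max_q\{v(q)-\theta q\}.$$

For an integer $J\ge1$, let $P^J$ be the convex hull of the origin and the points $(u(\theta),r(\theta))$ for $\theta\in\{0,1/J,\dots,1\}$. Each point of $P^J$ is realised by a lottery between skipping and offering deductible menus.

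**Theorem 5.5 (Replacing an informed allocation).** Suppose that all types are MHR. For every $(u^\star,r^\star)\in P$ there is $(u,r)\in P^J$ with
$$r\ge r^\star-u^\star/J\qquad\text{and}\qquad u\le u^\star/\alpha .$$

*Proof.* Put
$$g(\theta)=\mathbb E\max_q\{v(q)-\theta q\},\qquad \psi(\theta)=\max_{(u,r)\in P^J}\{r-\alpha\theta u\}.$$
The function $\psi$ is nonnegative and nonincreasing. We claim that $\psi(\theta)\ge g(\theta)$ at each grid point. For $\theta\le1/2$, average Lemmas 5.2 and 5.3 over types. For $\theta>1/2$, the claim is immediate if $g(\theta)\le0$, which covers $\theta=1$. Otherwise, Lemma 5.4 gives $\psi(\theta)\ge\Lambda g(\theta)\ge g(\theta)$.

Thus $\psi(\theta)\ge g(\theta)_+\ge r^\star-\theta u^\star$ on the grid. Rounding $\theta$ up to the grid gives
$$\psi(\theta)\ge r^\star-u^\star/J-\theta u^\star \tag{5.1}$$
for all $\theta\in[0,1]$. It also holds for $\theta>1$, since $r^\star\le u^\star$.

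Suppose that the polygon $P^J$ misses the quadrant $\{u\le u^\star/\alpha,\ r\ge r^\star-u^\star/J\}$. Strict separation gives $c_1,c_2\ge0$ with
$$c_1(r^\star-u^\star/J)-c_2u^\star>\max_{(u,r)\in P^J}\{c_1r-c_2\alpha u\}\ge0 .$$
Then $c_1>0$, and $\theta=c_2/c_1$ contradicts (5.1). ∎

## 6 Mechanism Design for Referral Chains

### 6.1 Growing, Learning and Planning

A *deductible plan* is a plan whose choices lie in the sets $P^J_x$. Let $F^J_{t_0}(N;b)$ be the best value of such a plan at cost at most $b$. This is a linear programme, whose variables are the expected numbers of individuals of each class who are offered each menu in each round.

**Proposition 6.1 (The loss does not compound).** If all types are MHR and $J\ge m/\kappa$, then
$$F^J_{t_0}(N;b)\ge\Big(1-\frac m{\kappa J}\Big)^T F_{t_0}(N;\alpha b).$$

*Proof.* Put $\rho=1-m/(\kappa J)$. By (2.1), every $(u^\star,r^\star)\in P_x$ has $u^\star\le mr^\star/\kappa$. Theorem 5.5, followed by scaling towards the origin, therefore gives a point $(u,\rho r^\star)\in P^J_x$ with $u\le u^\star/\alpha$. Make this replacement throughout a plan of cost at most $\alpha b$. Its frontiers become $\rho^{t-t_0}N_t$. The new cost is at most $b$, and the new value is at least $\rho^T$ times the old one. ∎

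To turn a plan into a mechanism with hard budgets, set
$$\varepsilon=B^{-1/8},\qquad J=\lceil1/\varepsilon\rceil,\qquad s=\lceil\varepsilon^{-4}\rceil,\qquad S=\varepsilon^{-7}.$$
We use two further devices.

*The scoring menu.* For each $\hat p\in[0,1]^m$, this menu offers $m$ vouchers with the quadratic score [Brier, 1950]
$$\tau(z)=m+\sum_{j=1}^m\Big(\hat p_j\mathbf 1\{z\ge j\}+\frac{1-\hat p_j^2}{2}\Big).$$
Payments are nondecreasing and lie in $[m,2m]$. The unique best response is $\hat p=p$, so the choice reveals the type before any referral occurs.

*The reserve.* Let $\lambda$ be the Perron root of the mean matrix $M(x,y)=r_x(0)K(x,y)$. Let $\varphi$ be its positive left eigenvector, scaled to have smallest entry $1$. When $\lambda\ge1$, the reserve is the following plan. In its first round, it offers $\mathcal M_0$ to the smallest fraction of the frontier that yields at least $s\varphi$ expected recruits. In each later round, it offers $\mathcal M_0$ to $s\varphi$ individuals in expectation. This is sustainable because $s\varphi M\ge s\varphi$.

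> **Algorithm 1: The deductible mechanism**
>
> **Input:** $B,T,m$, the weights and, optionally, the population.
>
> 1. **Grow.** While the frontier has at most $S$ members, offer $\mathcal M_0$ to everyone. Let $t_0$ be the first round with a larger frontier, or $T+1$ if there is none.
> 2. **Learn.** If the population is unknown, offer the scoring menu to $s$ individuals of each class in round $t_0$, and later skip their recruits. Estimate $u_x(\theta)$ and $r_x(\theta)$ on the grid by averaging over the revealed types. If there are several classes, estimate $K(x,\cdot)$ from the first $s$ recruits of class-$x$ individuals. Use these estimates below.
> 3. **Plan.** Compute an optimal deductible plan of cost at most $B$ from round $t_0$ and the remaining frontier $N$. Scale it by $f=(1-(m+5)T\varepsilon)_+$. If $\lambda\ge1$, add the reserve.
> 4. **Run.** For each individual, independently draw from the lottery that the plan prescribes for their class and round.
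>
> Stop making offers if a step cannot be carried out or the budgets cannot cover the next menu.

### 6.2 Approximation Guarantees

**Theorem 6.2 (Approximation for referral chains).** Suppose that all types are MHR. There is a constant $C$, depending only on $m$ and $\kappa$, such that for all seeds, weights, $B$ and $T$, Algorithm 1 with the population as input achieves
$$\operatorname{Rec}\ \ge\ \big(1-CTB^{-1/8}\big)\max\big\{\alpha\,\mathrm{OPT}(B),\ \mathrm{OPT}(\alpha B)\big\}.$$
The same bound holds without the population as input if there is one class or if $n\le\sqrt B$.

The first term is the $1-1/e$ guarantee. The second says that budgets larger by a factor $1/\alpha\approx1.582$ asymptotically make up for not observing types.

**Proof idea.** During step 1, everyone recruits to capacity, so nothing is lost while extinction is a serious risk. From round $t_0$ onwards, Proposition 6.1 compares our plan with the bound of Lemma 4.2. It remains to show that the realised cost stays near the planned cost. If $\lambda<1$, fluctuations die out. If $\lambda\ge1$, the reserve keeps every frontier large enough to concentrate. Appendix C.1 gives the proof.

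**Corollary 6.3 (Unlimited horizon).** Fix an MHR population, a vector $w\ge0$ and $\gamma\in(0,1]$. Let $T=\infty$ and $w_t=\gamma^{t-1}w$. If $\gamma=1$, assume that $\lambda\ne1$. Then Algorithm 1, run with horizon $3\lceil\ln^2B\rceil$, achieves
$$\operatorname{Rec}\ge(1-1/e-o(1))\,\mathrm{OPT}(B)$$
as $B\to\infty$, uniformly over seeds. It needs no prior in the same cases as in Theorem 6.2.

The proof is in Appendix C.2.

**Remark 6.4 (Other types).** The MHR assumption enters only through the inequality $\psi\ge g$ in Theorem 5.5. For arbitrary types, Lemma 5.2 gives this inequality with $\alpha$ replaced by the worst repayment rate,
$$\min_x\ \inf_{0<\theta<1}\ \frac{\mathbb E_{\mathfrak D_x}[\tilde v(\theta k_\theta)]}{\mathbb E_{\mathfrak D_x}[\theta k_\theta]}\ \ge\ \frac1m .$$
Theorem 6.2 holds with this constant for the same algorithm. The repayment rate of a menu can be estimated from observed referrals.

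**Remark 6.5 (Public types).** Suppose that each class contains one type, as in the planning problems of Pan et al. [2026] and Kong et al. [2026] with finitely many covariate values and bounded capacities. Adding one single-contract menu for each quantity makes $P^J_x=P_x$. Under (2.1), the proof of Theorem 6.2 then gives a $1-O(TB^{-1/8})$ approximation to the optimal adaptive policy, for types of any shape.

### 6.3 Impossibility Bounds and Tightness

A multi-round designer can adapt its menus, and could also reuse earmarks that were not paid out. Neither improves the constant.

**Theorem 6.6 (Tightness at every horizon).** For every $\eta\in(0,1)$, there are $m$ and a one-class MHR population with the following properties under unit weights.

1. For all $n,T,B$, every mechanism has $\operatorname{Rec}\le(1-1/e+3\eta)B$. This holds even if only the rewards actually paid count against the reward budget.
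2. If $n,B\to\infty$ with $n2^{T-1}\ge B$, then $\mathrm{OPT}(B)\ge(1-\eta-o(1))B$.

The proof is in Appendix D.

**Remark 6.7 (Private information about who is recruited).** The matrix $K$ cannot be allowed to depend arbitrarily on private types. Consider one round with $m\ge2$ and many seeds. A $1/m$ share have capacity $m-1$ and recruits of value one. The others have capacity $m$ and recruits of value zero. If the first type selects quantity $q$, the second can earn at least $q$ from the same contract. Every mechanism therefore has value at most $B/(m-1)$. The oracle gives the two types $m-1$ vouchers and one voucher, and obtains $(1/2-o(1))B$.

## 7 Conclusion

For MHR types, private information costs a factor $1-1/e$ in the worst case, and this cost is paid once for the whole chain. Deductible menus achieve it by preserving the oracle's reproduction rates and moving the loss into the budget.

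Our guarantees are asymptotic. We have not optimised the error term or evaluated the mechanism at the budgets of actual programmes. The model also omits overlapping contacts and costly effort, and extending the guarantee to either remains open.

## A Omitted Proof for Section 3: One-Round Menus

*Proof of Proposition 3.1.* Let $L$ be a large integer and put $\delta=1/(8L)$. Take $m=2L$ for the first claim and $m=L2^{L+2}$ for the second. The population has four log-concave types.

| Type | Capacity distribution | Share |
|---|---|---|
| Small | masses $\delta,\ 1-4\delta,\ 3\delta$ on $0,1,2$ | $1/3$ |
| Geometric | $D(j)\propto2^{-j}$ on $\{0,\dots,m\}$ | $1/3$ |
| Large | exactly $m$ | $1/(3m)$ |
| Zero | exactly $0$ | $1/3-1/(3m)$ |

The small type has mean $1+2\delta$ and the geometric type has mean at most $1$. Every menu therefore has $r\le1+2\delta/3$.

*Menus.* Let $h$ be a menu's mean earmark. We show that each permitted menu has $r\le1-\delta/3$ or $h\ge L/3$. A cap $c\le m/2$ gives $r\le(5/2+2\delta)/3\le1-\delta/3$, so assume $c>m/2$.

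Under a completion bonus with $\sigma=1-\lambda$, voucher $j\ge2$ changes the expected payment by $p_j-\sigma(j-1)D(j-1)$.

- If $\sigma>4\delta$, this change is negative for the small type at $j=2$ and nonpositive afterwards. That type takes one voucher, so $r\le1-\delta/3$.
- If $\sigma\le4\delta$, the change is positive for the geometric type at every $j\le L$, because $p_j\ge D(j-1)/2$. Hence $h\ge L/3$.

For a voucher price, take $m=L2^{L+2}$. If $\theta<2^{-L-1}$, the geometric type takes at least $L$ vouchers, since $p_j\ge2^{-j-1}$. Otherwise every contract earmarks at least $\theta c\ge L$.

In all cases, $r\le1-\delta/3+3\delta h/L$. Let $I$ be the expected number of individuals offered a menu. Each menu is chosen independently of its recipient's type, so summing gives
$$\operatorname{Rec}\le(1-\delta/3)I+3\delta B/L .$$
Since $I\le n+\operatorname{Rec}$, we obtain $I\le24Ln+9B/L$. Hence $\operatorname{Rec}\le2I\le48Ln+18B/L$.

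*Oracle.* Let $A$ give the four types $2$, $\ell=\lceil\log_2(16L)\rceil$, $m$ and $1$ vouchers. The geometric type has $p_j\ge2^{-j}-2^{-m-1}$, so
$$v(\ell)\ge1-2^{-\ell}-m2^{-m-1}\ge1-\delta .$$
Thus $r(A)\ge1$ and $u(A)=O(\log L)$. Take $T=L^2$ and $B=\lceil Tn\,u(A)\rceil$. By the law of large numbers, applying $A$ to up to $n$ individuals per round recruits at least $(1-o(1))L^2n$ people as $n\to\infty$. The mechanism recruits $O(nL\log L)$. The ratio is $O(\log L/L)$, which gives both claims. ∎

## B Omitted Proofs for Section 5: Deductible Menus

### B.1 Proof of Lemma 5.3: Low Prices

Put $a=\theta k$. If $a\le1$, then $\tilde v(a)=a$. Assume $a>1$, so that $\theta>0$ and $k\ge3$.

*A lower bound on the tails.* The type strictly prefers $k$ to $k-1$, so
$$p_k>\tilde v(a)-\tilde v(a-\theta)\ge\int_{a-\theta}^a p_{\lceil z\rceil}\,dz .$$
Put $\zeta=p_k^{1/k}\in(0,1]$. By MHR, $\ln p_j$ is concave on $\{0,\dots,k\}$. Since $p_0=1$, we have $p_j\ge\zeta^j$ for $j\le k$.

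The mean of $\lceil z\rceil$ over an interval $[b,b+\theta]$ is at most $b+1$. Indeed, if $\phi$ is the fractional part of $b$, this mean is $\lfloor b\rfloor+1+(\phi+\theta-1)_+/\theta$, and $\phi+\theta-1\le\phi\theta$. Jensen's inequality now gives $\zeta^k\ge\theta\zeta^{a-\theta+1}$. Because $k-(a-\theta+1)=(1-\theta)(a-\theta)/\theta$, it follows that
$$\zeta^{a-\theta}\ge\theta^{\theta/(1-\theta)}\ge\tfrac12 .$$
The last step holds because $\theta\ln(1/\theta)/(1-\theta)$ is increasing and $\theta\le1/2$. With $h=a-1/2\le a-\theta$, we conclude that $p_j\ge2^{-j/h}$ for $j\le k$.

*The repayment.* We use the tangent bound $2^{-t}\ge\frac12\big(1+(1-t)\ln2\big)$ and the estimate
$$\int_1^a\lceil z\rceil\,dz\le\int_1^a\big(z+\tfrac12\big)\,dz+\tfrac18=\frac{h^2+2h-1}{2}.$$
Together they give
$$\tilde v(a)\ge1+\int_1^a2^{-\lceil z\rceil/h}\,dz
\ge\frac{2+\ln2}{4}\,h+\frac{\ln2}{4h}+\frac{3(1-\ln2)}4 .$$
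Subtracting $\alpha a=\alpha(h+1/2)$ and applying the AM–GM inequality,
$$\tilde v(a)-\alpha a\ \ge\ 0.04h+\frac{0.16}{h}-0.09\ \ge\ 0.16-0.09>0 .\qquad∎$$

### B.2 Proof of Lemma 5.4: High Prices

The tail estimates below follow Neoh et al. [2026, Appendix D]. Their comparison of recruitment per voucher needs only a nonnegative multiplier, whereas we need $\Lambda\ge1$ on all of $[1/2,1)$.

Put $\delta=1-\theta\le1/2$ and $\beta=1/(2e)$, so that $\alpha+2\beta=1$. Choose
$$\Lambda=\alpha+\beta/\delta\ge1 .$$
The function $\Delta(p)=p-\alpha\theta-\Lambda(p-\theta)$ is nonincreasing, and $\Delta(1)=\beta$. Hence, for every $0\le i\le m$,
$$v(i)-\alpha\theta i\ \ge\ \Lambda\big(v(i)-\theta i\big)+\beta i. \tag{B.1}$$
Let $q$ be the smallest maximiser of $v(q)-\theta q$. If $q\ge2$, then $p_q>\theta$. When $q=k$, the claim follows from (B.1).

*The case $q>k$.* Here $p_2>\theta\ge1/2$, so two vouchers pay more than one and $k\ge2$. Optimality of $k$ gives $p_{k+1}/p_k\le k/(k+1)$. By MHR, $p_{k+i}\le(k/(k+1))^i$. Summing, with $y=(q-k)/k$, gives $v(q)-v(k)\le k(1-e^{-y})$. Therefore
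$$\big(v(q)-\theta q\big)-\big(v(k)-\theta k\big)\le k\max_{y\ge0}\{1-e^{-y}-\theta y\}=k(\delta+\theta\ln\theta).$$
The ratio $(\delta+\theta\ln\theta)/\delta=\sum_{i\ge2}\delta^{i-1}/(i(i-1))$ is increasing in $\delta$, so it is at most $1-\ln2$. Also $\Lambda\delta=\alpha\delta+\beta\le1/2$. Thus
$$\Lambda(\delta+\theta\ln\theta)\le(1-\ln2)/2<\beta ,$$
and (B.1) with $i=k$ proves the claim.

*The case $q<k$.* Now $k\ge2$ and $kp_k>(k-1)p_{k-1}$. By MHR, $p_j/p_{j-1}\ge1-1/k$ for all $1\le j\le k$. Put $\ell=k-q+1\in[2,k]$ and $p=p_q$. Then
$$\sum_{j=q}^kp_j\ \ge\ p\sum_{i=0}^{\ell-1}\Big(1-\frac1\ell\Big)^i=p\,\ell\Big(1-\Big(1-\frac1\ell\Big)^\ell\Big)\ \ge\ p(\alpha\ell+\beta).$$
The last inequality follows from
$$\ell\ln\Big(1-\frac1\ell\Big)=-1-\sum_{i\ge1}\frac{\ell^{-i}}{i+1}\le-1-\sum_{i\ge1}\frac{\ell^{-i}}{i\,2^i}=-1+\ln\Big(1-\frac1{2\ell}\Big).$$
Applying (B.1) with $i=q-1$, we obtain
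$$
\begin{aligned}
v(k)-\alpha\theta k-\Lambda\big(v(q)-\theta q\big)
&\ge p(\alpha\ell+\beta)-\alpha\theta\ell-\Lambda(p-\theta)\\
&=\alpha(\ell-1)(p-\theta)+\beta\theta(1-p)/\delta .
\end{aligned}
$$
This is nonnegative if $p\ge\theta$. Otherwise $q=1$ and $\ell=k$, and $\sigma=1-p$ lies in $(\delta,1/k]$. Then $k-1\le(1-\sigma)/\sigma\le\theta/\sigma$, so the last expression is at least
$$\frac{\theta\sigma}{\delta}\Big[\beta-\alpha\,\frac\delta\sigma\Big(1-\frac\delta\sigma\Big)\Big]\ge\frac{\theta\sigma}{\delta}\Big(\beta-\frac\alpha4\Big)>0 .\qquad∎$$

## C Omitted Proofs for Section 6: Approximation Guarantees

### C.1 Proof of Theorem 6.2: Hard Budgets and Learning

Implicit constants depend only on $m$ and $\kappa$. By (2.1), there are at most $1/\kappa$ classes. We may assume that $T\varepsilon$ is below a sufficiently small constant, since otherwise the bound is vacuous for large $C$.

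Call an event *negligible* if its probability is $\exp(-\Omega(\varepsilon^{-2}))$. A union of $O(1/\varepsilon)$ such events is negligible. We use the following form of the Chernoff bound.

**(C.1)** If a sum of independent variables in $[0,m]$ has mean at most $\mu$, and $\mu\ge s$, then the event that it exceeds $e^\varepsilon\mu$ is negligible.

*Growth.* By Lemma 5.2, everyone recruits to capacity under $\mathcal M_0$. Step 1 therefore has frontiers $G_t$ and value $\sum_{t<t_0}G_{t+1}\cdot w_t$. It costs at most $mST=mT\varepsilon B$. Let $V$ be the bound of Lemma 4.2 for this stopping time $t_0$.

*Estimates.* For each class, draw two i.i.d. sequences in advance: the types of those offered the scoring menu, and the classes of the successive recruits of that class. There are $O(J)$ quantities to estimate. Each is at least $\kappa$ and is the mean of a variable in $[0,m]$. By Hoeffding's inequality, outside a negligible event, all averages of the first $s$ terms lie within a factor $e^{\pm\varepsilon}$ of their means.

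We next check that enough samples are available when $t_0\le T$. With one class, this follows from $|G_{t_0}|>S$. With $n\le\sqrt B$, we have $t_0\ge3$, and both $|G_{t_0-2}|$ and $|G_{t_0-1}|$ are at least $S/m^2$. By (2.1) and the lower-tail Chernoff bound, outside a negligible event the following hold for all $t\le T$:

- if $|G_t|\ge S/m^2$, then every entry of $G_{t+1}$ is at least $\varepsilon^{-6}$;
- if $G_t(x)\ge\varepsilon^{-6}$, then class $x$ makes at least $s$ referrals in round $t$.

Each class thus has at least $\varepsilon^{-6}$ members in rounds $t_0-1$ and $t_0$, and has made at least $s$ referrals before round $t_0$. In both cases, step 2 can be carried out and leaves $N\ge(1-\varepsilon)G_{t_0}$.

Until the last paragraph of the proof, condition on a history through step 2 with $t_0\le T$, accurate estimates and $N\ge(1-\varepsilon)G_{t_0}$. Later draws are independent of this history. Plans, $M$, $\lambda$ and $\varphi$ now refer to the estimated population, whose matrix we write as $\hat K$. If the population is given, the estimates are exact.

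*Planned value.* Take an optimal deductible plan for the true population from $G_{t_0}$. Using its lotteries in the estimated population changes its cost and value by factors within $e^{\pm2\varepsilon T}$. After scaling by $(1-\varepsilon)e^{-2\varepsilon T}$, it is feasible for the linear programme in step 3. By Proposition 6.1, the scaled plan of step 3 has value at least
$$\big(1-O(T\varepsilon)\big)F_{t_0}(G_{t_0};\alpha B). \tag{C.2}$$
Adding the reserve cannot lower this value.

*Ceilings.* The vector $\varphi/|\varphi|$ is a convex combination of the rows of $\hat K$, whose entries are at least $\kappa/2$. Hence $|\varphi|\le2/\kappa$. Every entry of $M$ is at least $\kappa^2/4$, so the reserve uses $O(s)$ individuals per round. In round $t_0$, this is less than an $\varepsilon$ fraction of $N$. Since $f\le1-\varepsilon$, the reserve can be added, at cost $O(Ts)$.

Let $N_t,u_t,r_t$ describe the final plan. Put $c_{t_0}=N$. For $t>t_0$, put $c_t=N_t$ if $\lambda\ge1$, and $c_t=N_t+s\varphi$ if $\lambda<1$. In both cases,
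$$c_{t+1}(y)\ge s\ \text{ for all }y,\qquad c_t\operatorname{diag}(r_t)\hat K\le c_{t+1},\qquad \sum_tc_t\cdot u_t\le fB+O(Ts). \tag{C.3}$$
When $\lambda\ge1$, the first inequality comes from the reserve. When $\lambda<1$, the second comes from $\varphi\operatorname{diag}(r_t)\hat K\le\varphi M\le\varphi$.

*The budgets rarely bind.* Run step 4 without enforcing the budgets. Let $X_t$ be its frontiers, with $X_{t_0}=N$ and the recruits of step 2 excluded. Suppose that $X_t\le e^{3\varepsilon(t-t_0)}c_t$. By accuracy and (C.3), the conditional mean of $X_{t+1}(y)$ is at most $e^{3\varepsilon(t-t_0)+2\varepsilon}c_{t+1}(y)$. By (C.1), outside a negligible event,
$$X_{t+1}\le e^{3\varepsilon(t+1-t_0)}c_{t+1}.$$
Likewise, round $t$ costs at most $e^{4\varepsilon T}(c_t\cdot u_t+s)$ outside a negligible event.

By induction, outside a negligible event $E$, all four steps together consume from each budget at most
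$$mT\varepsilon B+e^{4\varepsilon T}fB+O(Ts)\ \le\ mT\varepsilon B+e^{-(m+1)T\varepsilon}B+O(T\varepsilon^4B)\ \le\ B-2m .$$
So outside $E$, enforcing the budgets changes nothing.

*Realised value.* Let $Y$ be the value of the unconstrained run of step 4. By accuracy, $\mathbb EX_t\ge e^{-2\varepsilon T}N_t$. Hence $\mathbb EY$ also has a lower bound of the form (C.2).

Let $\bar w$ be the largest weight. Then $Y\le\bar w\,Tm^T|X_{t_0+1}|$. The variable $|X_{t_0+1}|$ is a sum of independent terms in $[0,m]$ with mean $O(B)$, so its second moment is $O(B^2)$. By the Cauchy–Schwarz inequality and $T\le1/\varepsilon$,
$$\mathbb E[Y\mathbf 1_E]\le\bar w\,Tm^T\,O(B)\sqrt{\Pr(E)}\le\bar w\exp(-\Omega(\varepsilon^{-2})).$$

*Completing the proof.* Now average over histories. Those excluded above form a negligible event, and $F_{t_0}(G_{t_0};\alpha B)\le\bar wB$ on it. Hence
$$\operatorname{Rec}\ge\big(1-O(T\varepsilon)\big)V(\alpha B)-\bar w\exp(-\Omega(\varepsilon^{-2})).$$
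By Lemma 4.2 and (4.1), $V(\alpha B)\ge\max\{\alpha\,\mathrm{OPT}(B),\mathrm{OPT}(\alpha B)\}$. An oracle that issues one voucher per round along a single chain obtains at least $\kappa^{T+1}\bar w$, by (2.1). Since $T\le1/\varepsilon$, the additive loss is therefore $O(\varepsilon)V(\alpha B)$. ∎

### C.2 Proof of Corollary 6.3: Unlimited Horizon

Constants may now depend on the population and on $\gamma$. We may assume $\max_yw(y)=1$, so that $\mathrm{OPT}(B)\ge\kappa^2$. Put $H=\lceil\ln^2B\rceil$.

If $\gamma<1$, the value obtainable after round $3H$ is at most $B\gamma^{3H}=o(1)$. If $\lambda<1$, at most $B$ seeds receive vouchers, and their expected number of descendants after round $3H$ is $O(B\lambda^{3H})=o(1)$. In both cases, Theorem 6.2 proves the claim.

Now let $\gamma=1$ and $\lambda>1$. We use the theorem of Kesten and Stigum [1966] in the following form. For a branching process with bounded offspring and a positive mean matrix with Perron root $\lambda>1$, survival has positive probability, and $|G_t|/\lambda^t$ converges to a positive limit almost surely on survival. This has two consequences.

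- $\mathrm{OPT}(B)=\Omega(B)$. Giving everyone $m$ vouchers spends at least $B-m$ with constant probability, and yields expected value at least $\kappa^2/m$ per voucher.
- $\Pr(0<|G_H|\le S)=o(1)$. For one seed, this follows from $S/\lambda^H\to0$. For several, condition on which seed is the first to have descendants in generation $H$.

Let $F^\infty$ denote the relaxation with unlimited horizon, and let $F$ and $V$ refer to horizon $3H$. We claim that
$$F_{t_0}(N;B)\ge\big(1-O(1/H)\big)F^\infty(N;B)\qquad\text{whenever }t_0\le H\text{ and }|N|>S. \tag{C.4}$$
Given (C.4), apply Lemma 4.2 with unlimited horizon at the stopping time $\min\{t_0,H\}$. On the event $t_0>H$, the relaxation contributes at most $B\Pr(0<|G_H|\le S)=o(B)$. Hence $V(B)\ge(1-o(1))\mathrm{OPT}(B)$. Appendix C.1 shows that $\operatorname{Rec}\ge(\alpha-o(1))V(B)$, and the corollary follows.

To prove (C.4), take an unlimited plan from $(t_0,N)$ of cost at most $B$. Its later frontiers have total size at most $B$. So some $t_1\in(t_0,t_0+H]$ has $|N_{t_1}|\le B/H$. We keep the rounds before $t_1$ and compress the rest.

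Put $Z=\sum_{t\ge t_1}N_t$, so that $|Z|\le B$. Let $(\bar u(x),\bar r(x))\in P_x$ be the average of the choices in rounds $t\ge t_1$, with weights $N_t(x)$. Then
$$Z\operatorname{diag}(\bar r)K=Z-N_{t_1}.$$
Applying these averaged choices to $Z/H$ individuals in each of $H$ rounds reproduces the cost and value of the discarded rounds. It leaves a shortfall of $N_{t_1}/H$ individuals per round. To cover this, also give $m$ vouchers each to $\sigma\varphi$ individuals per round, where $\sigma=B/((\lambda-1)H^2)$. They yield $\lambda\sigma\varphi\ge\sigma\varphi+N_{t_1}/H$ recruits per round, at total cost $O(B/H)$.

These $H$ rounds need a starting frontier $Z/H+\sigma\varphi$, of size $O(B/H)$. If everyone receives $m$ vouchers, the vector $N/|N|$ grows to $\Theta(\lambda^j)$ in every class after $j\ge1$ rounds. It therefore supplies this frontier within $O(\log B)\le H$ rounds of $t_0$, at cost $O(B/H)$.

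Add this plan to the rounds that were kept. The sum ends by round $3H$, starts from $(1+1/|N|)N$, and costs at most $(1+O(1/H))B$. Scaling it by $1-O(1/H)$ proves (C.4). ∎

## D Omitted Proof for Section 6: Impossibility Bound

*Proof of Theorem 6.6.* We choose $\xi\in(0,1]$ and then $\ell\ge1$ below, and put $m=\lceil e^\ell\rceil$. For $z\in[0,\ell]$, let $D_z$ be the MHR type with $p_j=\exp(-je^{-z})$ for $0\le j\le m$. Give these types density $\xi e^{-z}$, and give the remaining probability to capacity zero.

*Incentives.* Fix a menu, and let $U(z)$ be the expected payment to type $D_z$. It is nondecreasing, and it is Lipschitz because payments are bounded. Put $W(z)=e^{-z}U(z)$. For a contract of quantity $q$ selected by $D_z$, put $y=qe^{-z}$.

This contract pays $\sum_{j=0}^qa_j\exp(-je^{-z})$ in expectation, where the payment increments satisfy $a_j\ge0$ and $\sum_ja_j\ge q$. At an interior point where $U$ is differentiable, $U'$ equals the derivative of this expression, which is at most $yU$. Hence, for almost every $z$,
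$$W\ge ye^{-y},\qquad W'\le(y-1)W,\qquad e^{-z}v(q)\le1-e^{-y}. \tag{D.1}$$

*A scalar inequality.* Put $b=1-2/e$ and $\omega=\eta/16$. The concave function $\chi(y)=1-e^{-y}-\alpha y$ lies below its tangents at $0$ and $1$, so $\chi(y)\le\min\{y/e,\ b(1-y)\}$. We claim that
$$\chi(y)\le\eta y+b(1-y)\frac{W}{W+\omega}. \tag{D.2}$$
For $y\ge1$, this follows from the tangent at $1$. For $y<1$, (D.1) gives $W\ge y/e$, and there are two cases.

- If $y\ge1/4$, then $b(1-y)\omega/(W+\omega)\le4be\,\omega\le\eta y$, and the tangent at $1$ again suffices.
- If $y<1/4$, then $y+e\omega\le1/2\le3be/4$. The last term of (D.2) is therefore at least $\frac{3b}4\cdot\frac{y}{y+e\omega}\ge y/e$.

*Menu recruitment.* By (D.1) and (D.2), $\chi(y)\le\eta y-bW'/(W+\omega)$. This holds for every best response, so we may average over ties. Integrating gives
$$\int_0^\ell(1-e^{-y})\,dz\le(\alpha+\eta)\int_0^\ell y\,dz+b\ln\Big(1+\frac{W(0)}\omega\Big).$$
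The last term is at most $\eta W(0)/2+C_\eta$, for a constant $C_\eta\ge1$ depending only on $\eta$. Since $U$ is nondecreasing and $\ell\ge1$, we also have $\int_0^\ell W\,dz\ge W(0)/2$.

Choose $\xi=\eta/C_\eta$, and let $\pi$ be the menu's mean actual payment. Then
$$r\le\xi\int_0^\ell(1-e^{-y})\,dz,\qquad u\ge\max\Big\{1,\ \xi\int_0^\ell y\,dz\Big\},\qquad \pi\ge\xi\int_0^\ell W\,dz .$$
Consequently, every menu satisfies
$$r\le(\alpha+2\eta)u+\eta\pi .$$
A mechanism chooses each menu independently of its recipient's type. Summing over individuals and using both budgets gives $\operatorname{Rec}\le(\alpha+3\eta)B$.

*Oracle recruitment.* Let $A$ give $\lceil\eta e^z\rceil$ vouchers to $D_z$ and one to the zero type. The first $\lfloor\eta e^z\rfloor$ tails of $D_z$ are at least $e^{-\eta}$, so
$$u(A)\le1+\xi\eta\ell,\qquad r(A)\ge e^{-\eta}(\xi\eta\ell-1).$$
Fix $\ell$ large enough that $r(A)\ge\max\{2,(1-\eta)u(A)\}$.

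If $A$ is applied to everyone without a budget, the number of recruits in round $T$ has mean $n\,r(A)^T\ge2B$ and variance $O(n\,r(A)^{2T})$. By Chebyshev's inequality, it exceeds $B$ with probability $1-o(1)$. An oracle that applies $A$ until fewer than $m$ vouchers remain therefore spends $(1-o(1))B$ vouchers in expectation. Its expected recruitment is $r(A)/u(A)\ge1-\eta$ times this amount. ∎
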